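\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\x}{\bm{x}}
\newcommand{\z}{\bm{z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\sloppy

\title{The Asymptotic Value of Schrijver's Bound and of Multipoint Bounds on the Zero-Error Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In this paper, we show that Schrijver's number $\vartheta'$ of the $n$-th strong power of any graph $G$ is $\vartheta(G)^{n}e^{-o(n)}$, where $\vartheta$ is the Lov\'asz number. We prove the same for the three-point semidefinite bound, and for $o(n/\log n)$ levels of the hierarchies of Lov\'asz and Schrijver and of Gvozdenovi\'c, Laurent and Vallentin. Hence, none of these methods improves Lov\'asz' bound on the zero-error capacity of any channel. The proof builds feasible solutions from exponential tilting and localization, which have analogues in Dalai's version of the Elias bound.
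\end{abstract}

\section{Introduction}
\label{sec:intro}
A basic question in zero-error information theory is how far the method of Lov\'asz can be pushed. Let $G$ be the confusability graph of a channel, $G^n$ its $n$-th strong power and $\alpha$ the independence number. The zero-error capacity is the logarithm of
\begin{equation*}
\Theta(G)=\lim_{n\to\infty}\alpha(G^n)^{1/n},
\end{equation*}
and Lov\'asz \cite{lovasz} proved that $\Theta(G)\leq\vartheta(G)$. Bounds based on fitting matrices do better for some graphs \cite{haemers,li}. For the odd cycles of length at least seven, however, $\vartheta$ is still the best known bound, and recent progress has been on the side of constructions \cite{bpz}.

For a fixed block-length, stronger tools are available. The simplest is the number $\vartheta'$ of Schrijver \cite{schrijver79} and of McEliece, Rodemich and Rumsey \cite{mrr}, which extends Delsarte's linear programming bound to all graphs. Beyond it lie the bounds based on triples of codewords \cite{schrijver05,laurent}, which have been computed for small powers of cycles \cite{polak}, and the hierarchies of \cite{ls,glv}. Each such bound $F$ gives
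\begin{equation}
\Theta(G)\leq\liminf_{n\to\infty}F(G^n)^{1/n}\leq\vartheta(G),
\label{eq:question}
\end{equation}
and one would like to know whether the second inequality can be strict. For $F=\vartheta'$, this question came up in the study of entanglement-assisted codes \cite{cubitt,acin}, whose size is also bounded by $\vartheta'$ \cite{beigi}. It is known that the limit lies between $\vartheta'(G)$ and $\vartheta(G)$ and that it can exceed $\vartheta'(G)$ (see \cite{sason}) but, to our knowledge, its value has not been determined. For the stronger bounds, we know of no previous answer even when $G$ is the heptagon.

In this paper, we show that the second inequality in \eqref{eq:question} is an equality for every graph and for all the bounds just listed. Our proof has some resemblance to the work of Dalai \cite{dalai}, who combined Lov\'asz' handles with an exponential function of an additive distance and with the localization step of the Elias bound. There, these tools limit the distance of actual codes. We use analogous ones on the other side of semidefinite duality, to construct fictitious codes which the relaxations accept.

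\section{Semidefinite Bounds}
\label{sec:sdp}
We use the hierarchy of Gvozdenovi\'c, Laurent and Vallentin \cite{glv}, which dominates the other bounds mentioned above. Let $\Gamma$ be a graph, let $t\geq1$, and let $y_U$ be real variables indexed by the sets $U$ of at most $t+1$ vertices. One should think of $y_U$ as the probability that a random independent set contains $U$. For $|S|\leq t-1$, define the matrix
\begin{equation*}
A_S=\big(y_{S\cup U\cup U'}\big)_{|U|\leq1,\;|U'|\leq1}.
\end{equation*}
Then $L_t(\Gamma)$ is the maximum of $\sum_x y_{\{x\}}$ under the constraints that $y_\emptyset=1$, that $y_U=0$ if $U$ contains an edge, and that
\begin{equation}
\sum_{S\subseteq S'\subseteq T}(-1)^{|S'\setminus S|}A_{S'}\succeq0
\label{eq:glv}
\end{equation}
whenever $S\subseteq T$ and $|T|\leq t-1$. Thus, one specifies for up to $t-1$ vertices whether or not they are codewords, and imposes Lov\'asz' condition on the rest.

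It is known that $L_1=\vartheta$, that $L_2$ is Laurent's strengthening of Schrijver's three-point bound, and that $L_t$ is at least as strong as $t-1$ rounds of the Lov\'asz--Schrijver operator $N_+$ applied to the theta body \cite{glv}. The number $\vartheta'(\Gamma)$ is the largest sum of the entries of a positive semidefinite matrix of unit trace which is entrywise non-negative and vanishes on the edges. For $t\geq2$, we have
\begin{equation*}
\alpha\leq L_t\leq L_2\leq\vartheta'\leq\vartheta.
\end{equation*}
Since $\vartheta(G^n)=\vartheta(G)^n$ \cite{lovasz}, our task is to find good feasible solutions for $G^n$. A result of this kind was obtained by Feige and Krauthgamer \cite{fk} for $N_+$ on random graphs, but their argument relies on the randomness of the edges.

The natural candidate is the tensor power of an optimal solution for $\vartheta(G)$. It fails already for $\vartheta'$, because a negative entry of the single-letter solution survives in all its powers. In \cite{dalai}, the failure of another single-letter argument, Plotkin's averaging of an additive distance $d$, was repaired by passing to $e^{-d/\rho}$. This function is compared with the Gram matrix of product vectors, which is bounded from below by means of a handle, and the comparison is made inside a localized subset of the code.

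Our construction has a similar form. We turn the optimal solution for $\vartheta(G)$ into an \emph{additive} function of two words, and take exponentials with a large parameter $\rho$. By convexity, a combination of three such exponentials is non-negative and vanishes on confusable pairs. The price is that one of the three has a negative coefficient, so that positive semidefiniteness is lost. It is recovered by localization. In a subcube with $r$ free coordinates, the handle gives a gain $e^{\vartheta r/\rho}$. The negative term only refers to smaller subcubes and, for a tree code with branching number $\lambda$, it costs about $e^{\lambda r/\rho}$. The gain prevails as soon as $\lambda<\vartheta$.

In the next section, we make this precise and settle the case of $\vartheta'$. We then extend the solution to sets of more than two words, and conclude with some consequences.

\section{The Tilted Kernel and the Basic Construction}
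\label{sec:basic}
Logarithms are natural, $J$ is the all-ones matrix and $\circ$ is the entrywise product. We use without mention that the order $\preceq$ is preserved by entrywise multiplication by a positive semidefinite matrix, and that $0\preceq F_i\preceq F_i'$ implies $\bigotimes_iF_i\preceq\bigotimes_iF'_i$. Exponentials of matrices are taken \emph{entrywise}, so that $F\succeq0$ implies $e^F\succeq J$. Constants in $O(\cdot)$ depend on $G$ only.

Let $\X$ be the vertex set of $G$ and let $\vartheta=\vartheta(G)$. Since $L_1=\vartheta$, there are a vector $u$ with $\sum_au_a=\vartheta$ and a matrix $Y\succeq uu^\top$ which vanishes on the edges and has $Y(a,a)=u_a$. We discard the symbols with $u_a=0$. This is harmless, since a feasible solution for an induced subgraph remains feasible when it is extended by zeros. Let $q=|\X|$ and
\begin{equation*}
P(a)=\frac{u_a}{\vartheta},\qquad \kappa=\max_a\frac1{P(a)}.
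\end{equation*}
As $u_a\leq1$, we have $\vartheta P(a)\leq 1$ and $1\leq\vartheta\leq q\leq\kappa$. Let $\delta$ be the diagonal matrix with entries $1/P(a)$. By the Cauchy--Schwarz inequality, every $F\succeq0$ satisfies
\begin{equation}
F\preceq\Big(\sum_aP(a)F(a,a)\Big)\delta .
\label{eq:cs}
\end{equation}

Define now
\begin{equation*}
h(a,b)=\vartheta\,\frac{Y(a,b)}{u_au_b},\qquad \bar h=\frac{(q+1)\delta-h}{q}.
\end{equation*}
The condition $Y\succeq uu^\top$ becomes the handle inequality
\begin{equation}
h\succeq\vartheta J .
\label{eq:handle}
\end{equation}
Moreover, $h\preceq q\delta$ by \eqref{eq:cs}. Hence $h$, $\bar h$ and $\delta$ are all positive semidefinite. They have the same diagonal, they vanish on the edges, and their entries are at most $\kappa$ in absolute value.

Fix $n\geq2$ and $t\geq1$, and set
\begin{align*}
\eps&=\Big(\frac{t\log n}{n}\Big)^{1/3}, & \rho&=\frac{4\kappa^2t}{\eps},\\
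\lambda&=(1-\eps)\vartheta, & b&=1+qtn.
\end{align*}
We assume that $\eps\leq1/2$. Both theorems below are trivial otherwise, because all the bounds are at least $1$. We note for later use that $n/\rho$ and $\log(b/\eps)$ are $O(\eps n/t)$.

For $f\in\{h,\bar h,\delta\}$ and $\x,\x'\in\X^n$, define the tilted kernels
\begin{equation*}
K_f(\x,\x')=\exp\Big(\frac1\rho\sum_{i=1}^nf(x_i,x_i')\Big),
\end{equation*}
which are positive semidefinite, and let
\begin{equation}
g=\frac{8b}{\eps}\big(K_h+qK_{\bar h}-(q+1)K_\delta\big).
\label{eq:g}
\end{equation}

\begin{lemma}
We have $0\leq g(\x,\x')\leq e^{O(\eps n/t)}$ for all $\x,\x'$, and $g(\x,\x')=0$ if $\x$ and $\x'$ are equal or adjacent in $G^n$.
\label{le:g}
\end{lemma}
\begin{IEEEproof}
Since $(q+1)\delta=h+q\bar h$, non-negativity follows from the convexity of the exponential. The upper bound follows from $K_f(\x,\x')\leq e^{\kappa n/\rho}$. If the words are equal or adjacent, the three matrices agree at every $(x_i,x'_i)$, and the three kernels take the same value.
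\end{IEEEproof}

The localization is provided by a random tree. Its nodes are subcubes of $\X^n$, that is, sets obtained by fixing some of the coordinates. We write $r(v)$ for the number of free coordinates of a subcube $v$. The root is $\X^n$. Each node with $r(v)>0$ chooses one of its free coordinates uniformly at random, and has $q$ children, one for each value of that coordinate. The edge to the child $w$ with value $a$ is retained with probability
\begin{equation*}
\pi(w)=\lambda P(a)\leq1-\eps.
\end{equation*}
All choices are independent. A node is \emph{alive} if all the edges between it and the root are retained, and $\C$ is the set of alive leaves. This is a variant of Mandelbrot's fractal percolation, and $\C$ need not be a zero-error code.

Given that $v$ is an alive node, a word $\x\in v$ belongs to $\C$ with probability
\begin{equation*}
m_v(\x)=\prod_{i\text{ free in }v}\lambda P(x_i).
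\end{equation*}
We set $m_v(\x)=0$ for $\x\notin v$, and $\Pi_v=m_vm_v^\top$.

In view of the next section, we allow from the start the conditioning on a set $S$ of at most $t-1$ words. Call a node \emph{marked} if it contains a word of $S$. We write $\E_S$ for the expectation given $S\subseteq\C$, and $\sum^*$ for a sum over the nodes which are alive and unmarked. If $s$ is the indicator vector of $\C\setminus S$, we define
\begin{equation*}
\sigma_S=\E_S\,s,\quad W_S=\E_S\,ss^\top,\quad R_S=\E_S\sum\nolimits^*_v\Pi_v .
\end{equation*}
Clearly, $\sigma_S\sigma_S^\top\preceq W_S$.

\begin{lemma}
We have $\eps R_S\preceq W_S\preceq bR_S$.
\label{le:WR}
\end{lemma}
\begin{IEEEproof}
Let $S\neq\emptyset$. The event $S\subseteq\C$ is determined by the coordinates chosen at the marked nodes and by the edges leading to marked nodes. Condition on all these choices. The remaining ones keep their original law. If $v_1,v_2,\ldots$ are the unmarked children of marked nodes, the conditional mean of $s$ is $\bar m=\sum_j\pi(v_j)m_{v_j}$.

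Reveal the remaining choices from the root down. The choice of a coordinate at a node $v$ does not change the conditional mean, because $m_v=\sum_w\pi(w)m_w$, summed over the children, whichever coordinate is chosen. The edge from an alive node to an unmarked child $w$ changes it by $(\xi-\pi(w))m_w$, where $\xi$ indicates whether the edge is retained. Martingale increments are orthogonal, and the variance of $\xi$ is the mean of $(1-\pi(w))\xi$. Hence
\begin{equation*}
W_S=\E_S\Big[\bar m\bar m^\top+\sum\nolimits^*_w(1-\pi(w))\Pi_w\Big],
\end{equation*}
which gives the lower bound. At most $tn$ marked nodes have children, so $\sum_j\pi(v_j)\leq qtn$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\E_S\,\bar m\bar m^\top\preceq qtn\,\E_S\sum_j\pi(v_j)\Pi_{v_j}\preceq qtn\,R_S,
\end{equation*}
and the upper bound follows. If $S=\emptyset$, the same expansion holds with $\bar m\bar m^\top=\Pi_{\X^n}$ and with the root omitted from the sum, so that $\eps R_\emptyset\preceq W_\emptyset\preceq R_\emptyset$.
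\end{IEEEproof}

The next lemma says that each further coordinate on which two words are forced to agree costs a factor $\lambda$. For $\beta\geq0$, let
\begin{equation*}
M_{v,\beta}(\x,\x')=\prod_{i\text{ free in }v}\big(1+\beta\delta(x_i,x_i')\big).
\end{equation*}

\begin{lemma}
Let $\beta\lambda<1$, and let $\phi\geq0$ be a function on subcubes with $\phi(v)\leq\phi(w)$ whenever $w\subseteq v$. Then
\begin{equation*}
\E_S\sum\nolimits^*_v\phi(v)\,\Pi_v\circ M_{v,\beta}\preceq\E_S\sum\nolimits^*_w\frac{\phi(w)\,\Pi_w}{(1-\beta\lambda)^{r(w)+1}}.
\end{equation*}
\label{le:shift}
\end{lemma}
\begin{IEEEproof}
Let $v$ be alive and unmarked. The tree below $v$ has its unconditioned law. Let $I$ be a set of $k$ free coordinates of $v$, and put $\delta_I(\x,\x')=\prod_{i\in I}\delta(x_i,x'_i)$. For $\bm{a}\in\X^I$, let $w(\bm{a})$ be the subcube of $v$ with those values on $I$, and let $P(\bm{a})=\prod_{i\in I}P(a_i)$. On $w(\bm{a})$ we have $m_v=\lambda^kP(\bm{a})m_{w(\bm{a})}$, so that
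\begin{equation*}
\Pi_v\circ\delta_I=\lambda^k\sum_{\bm{a}}\lambda^kP(\bm{a})\,\Pi_{w(\bm{a})}.
\end{equation*}
Now, $w(\bm{a})$ is a node with probability $1/\binom{r(v)}{k}$, and it is then alive with probability $\lambda^kP(\bm{a})$. Expanding $M_{v,\beta}=\sum_I\beta^{|I|}\delta_I$, we find
\begin{equation*}
\Pi_v\circ M_{v,\beta}=\sum_{k}\binom{r(v)}{k}(\beta\lambda)^k\;\E\sum_{w}\Pi_w,
\end{equation*}
where $w$ ranges over the alive nodes $k$ levels below $v$ and the expectation is over the tree below $v$. Multiply by $\phi(v)$, sum over $v$ and apply $\E_S$. A node $w$ has at most one ancestor at each distance $k$, and this ancestor has $r(w)+k$ free coordinates. The coefficient of $\Pi_w$ is thus at most
\begin{equation*}
\phi(w)\sum_{k\geq0}\binom{r(w)+k}{k}(\beta\lambda)^k=\frac{\phi(w)}{(1-\beta\lambda)^{r(w)+1}},
\end{equation*}
as claimed.
\end{IEEEproof}

We can now compare the positive and the negative terms of \eqref{eq:g}.

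\begin{lemma}
There is a number $1\leq B\leq e^{O(\eps n)}$ such that, for every $S$ with $|S|\leq t-1$,
\begin{equation*}
W_S\circ g+B\diag(\sigma_S)\succeq4W_S .
\end{equation*}
\label{le:main}
\end{lemma}
\begin{IEEEproof}
On a subcube $v$, the fixed coordinates, with values $v_i$, contribute the same factor
\begin{equation*}
\phi(v)=\exp\Big(\frac1\rho\sum_{i\text{ fixed in }v}\frac1{P(v_i)}\Big)
\end{equation*}
to $K_h$ and to $K_\delta$. On the free coordinates, \eqref{eq:handle} gives $e^{h/\rho}=e^{\vartheta/\rho}e^{(h-\vartheta J)/\rho}\succeq e^{\vartheta/\rho}J$. Hence
\begin{equation}
R_S\circ K_h\succeq\E_S\sum\nolimits^*_w\phi(w)e^{\vartheta r(w)/\rho}\,\Pi_w .
\label{eq:gain}
\end{equation}

In the other direction, $e^{\delta/\rho}-J$ is diagonal, and $e^{\delta/\rho}\preceq J+\beta\delta$ with $\beta=e^{\kappa/\rho}/\rho$. Since $\kappa/\rho\leq\eps/4$, we have
\begin{equation*}
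\beta\lambda\leq\frac{\vartheta}{\rho}\cdot\frac{1-\eps}{1-\eps/4}\leq\frac\eps4,
\end{equation*}
and therefore
\begin{equation*}
\log\frac1{1-\beta\lambda}\leq\frac{\vartheta}{\rho}\cdot\frac{1-\eps}{(1-\eps/4)^2}\leq\frac{\vartheta}{\rho}-\frac{\eps}{2\rho}.
\end{equation*}
Lemma \ref{le:shift} then gives
\begin{equation}
R_S\circ K_\delta\preceq2\,\E_S\sum\nolimits^*_w\phi(w)e^{(\vartheta-\eps/2)r(w)/\rho}\,\Pi_w .
\label{eq:loss}
\end{equation}
We drop the term $W_S\circ K_{\bar h}\succeq0$ and combine Lemma \ref{le:WR} with \eqref{eq:gain} and \eqref{eq:loss}. The result is
\begin{equation*}
\frac{\eps}{8b}\,W_S\circ g\succeq\E_S\sum\nolimits^*_w\omega(w)\Pi_w,
\end{equation*}
where
\begin{equation*}
\omega(w)=\phi(w)e^{\vartheta r(w)/\rho}\Big(\eps-2(q+1)b\,e^{-\eps r(w)/(2\rho)}\Big).
\end{equation*}
The factor before the parenthesis lies between $1$ and $e^{\kappa n/\rho}$. Hence $\omega(w)\geq\eps/2$ if $r(w)\geq r_0$, where
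\begin{equation*}
r_0=\frac{2\rho}{\eps}\log\frac{4(q+1)b}{\eps}=O\Big(\frac{t\log n}{\eps^2}\Big)=O(\eps n).
\end{equation*}
For all other nodes, $\omega(w)\geq\eps/2-B_0$ with $B_0=2(q+1)be^{\kappa n/\rho}$.

The nodes with $r(w)<r_0$ are absorbed by the diagonal. The entries of $m_w$ sum to $\lambda^{r(w)}\leq q^{r_0}$, so $\Pi_w\preceq q^{r_0}\diag(m_w)$. On each of the $n+1$ levels of the tree, the expected sum of $m_w(\x)$ over the alive unmarked nodes is at most $\sigma_S(\x)$. Thus
\begin{equation*}
\frac{\eps}{8b}\,W_S\circ g\succeq\frac\eps2R_S-(n+1)B_0q^{r_0}\diag(\sigma_S).
\end{equation*}
The lemma follows from $bR_S\succeq W_S$.
\end{IEEEproof}

Take now $t=1$ and $S=\emptyset$, and consider the matrix $W_\emptyset\circ g+B\diag(\sigma_\emptyset)$. By Lemma \ref{le:g}, it is entrywise non-negative, it vanishes on the edges of $G^n$, and its trace is $B\lambda^n$. By Lemma \ref{le:main}, it dominates $\sigma_\emptyset\sigma_\emptyset^\top$. Hence it is positive semidefinite, and its entries sum to at least $\lambda^{2n}$. This shows that $\vartheta'(G^n)\geq\lambda^n/B$, and we have proved the following.

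\begin{theorem}
For every graph $G$ there is a constant $C$ such that, for all $n\geq2$,
\begin{equation*}
\vartheta'(G^n)\geq\vartheta(G)^ne^{-Cn^{2/3}(\log n)^{1/3}}.
\end{equation*}
In particular, $\lim_{n\to\infty}\vartheta'(G^n)^{1/n}=\vartheta(G)$.
\label{th:schrijver}
\end{theorem}

\section{Extension of the Construction}
\subsection{Conditioning on Codewords}
For general $t$, we must assign values to sets of up to $t+1$ words. We multiply the true probabilities by one factor for each unordered pair, in the manner of Kirkwood's superposition formula \cite{kirkwood}, and set
\begin{equation}
y_U=\gamma^{|U|}\Pr[U\subseteq\C]\prod_{\{\x,\x'\}\subseteq U}g(\x,\x').
\label{eq:y}
\end{equation}
The product is over pairs of distinct words, and $\gamma>0$ will be chosen below. Then $y_\emptyset=1$, all the values are non-negative, and $y_U=0$ if $U$ contains an edge of $G^n$. The objective value is $\gamma\lambda^n$. It remains to verify \eqref{eq:glv}.

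Fix $T$ with $|T|\leq t-1$. In the matrix of \eqref{eq:glv}, the row of a word in $S$ repeats the row of $\emptyset$. The row of a word $\z\in T\setminus S$ is zero, since the terms with and without $\z$ cancel. It is therefore enough to test the matrix on vectors $(c_0,c)$, where $c_0$ corresponds to $\emptyset$ and $c$ is a function on $\X^n$ which vanishes on $T$. We fix such a vector and, for each $S\subseteq T$, we call $Q_S$ the value of the quadratic form of $A_S$ on it. Let
\begin{equation*}
D_S(\x)=\gamma\prod_{\z\in S}g(\z,\x),\qquad f_S(\x)=D_S(\x)c(\x),
\end{equation*}
and
\begin{equation*}
\Delta_S=\sum_{\x}\sigma_S(\x)D_S(\x)c(\x)^2 .
\end{equation*}
For distinct $\x,\x'\notin T$, definition \eqref{eq:y} gives
\begin{align*}
y_{S\cup\{\x\}}&=y_SD_S(\x)\sigma_S(\x),\\
y_{S\cup\{\x,\x'\}}&=y_SD_S(\x)D_S(\x')\,(W_S\circ g)(\x,\x').
\end{align*}
Since $g$ has zero diagonal, it follows that
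\begin{equation}
Q_S=y_S\big(c_0^2+2c_0\sigma_S^\top f_S+f_S^\top(W_S\circ g)f_S+\Delta_S\big).
\label{eq:Q}
\end{equation}

Suppose that $\gamma$ is so small that $BD_S(\x)\leq1/2$ for all $\x$. Lemma \ref{le:main} then gives
\begin{equation*}
f_S^\top(W_S\circ g)f_S\geq4f_S^\top W_Sf_S-\Delta_S/2 .
\end{equation*}
Also, $2|c_0\sigma_S^\top f_S|\leq c_0^2/2+2f_S^\top W_Sf_S$, because $\sigma_S\sigma_S^\top\preceq W_S$. We conclude that
\begin{equation}
Q_S\geq\frac{y_S}{2}\big(c_0^2+f_S^\top W_Sf_S+\Delta_S\big)\geq0 .
\label{eq:lower}
\end{equation}
This proves \eqref{eq:glv} when $S=T$.

\subsection{Conditioning on Non-Codewords}
When $S\neq T$, the sum in \eqref{eq:glv} has alternating signs, and we show that its first term dominates. For this, we need to know that one more factor $g$ does not increase $W_S$ by much. Let $g_{\z}$ be the vector with entries $g(\z,\x)$, and let
\begin{equation*}
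g_+=\frac{8b}{\eps}(K_h+qK_{\bar h}),
\end{equation*}
so that $g_+\succeq0$ and $g_+\succeq g$.

\begin{lemma}
There is a number $1\leq\Xi\leq e^{O(\eps n/t)}$ which bounds the entries of $g$ and satisfies
\begin{equation*}
W_S\circ(g_{\z}g_{\z}^\top)\circ(J+g_+)\preceq\Xi\,W_S
\end{equation*}
for every word $\z$ and every $S$ with $|S|\leq t-1$.
\label{le:stable}
\end{lemma}
\begin{IEEEproof}
Let $\eta=e^{\kappa/\rho}-1$ and $M=(J+\eta\delta)^{\otimes n}$. Note that $\eta\leq2\kappa/\rho$, so that $\eta\lambda\leq\eta\kappa\leq1/4$ and $\eta n=O(\eps n/t)$. The fixed coordinates of a subcube contribute to $M$ a factor of at most $(1+\eta\kappa)^n$. Lemma \ref{le:shift}, with $\phi$ equal to this constant, gives
\begin{equation*}
R_S\circ M\preceq\frac{(1+\eta\kappa)^n}{(1-\eta\lambda)^{n+1}}R_S .
\end{equation*}
By Lemma \ref{le:WR}, it follows that
\begin{equation}
W_S\circ M\preceq e^{O(\eps n/t)}W_S .
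\label{eq:M}
\end{equation}

Let $f\in\{h,\bar h,\delta\}$. The matrix $e^{f/\rho}-J$ is positive semidefinite, with diagonal entries at most $\eta$. By \eqref{eq:cs}, $e^{f/\rho}\preceq J+\eta\delta$, and so $K_f\preceq M$. Hence $J+g_+\preceq e^{O(\eps n/t)}M$.

Next, the vector $K_f(\z,\cdot)$ is a tensor product of vectors of the form $\bm{1}+\zeta$ with $|\zeta(a)|\leq\eta$ for all $a$. By \eqref{eq:cs}, $\zeta\zeta^\top\preceq\eta^2\delta$, and so
\begin{align*}
(\bm{1}+\zeta)(\bm{1}+\zeta)^\top&\preceq(1+\eta)J+(1+1/\eta)\zeta\zeta^\top\\
&\preceq(1+\eta)(J+\eta\delta).
\end{align*}
The vector $g_{\z}$ is a combination of three such tensor products, with coefficients $O(b/\eps)$. Hence $g_{\z}g_{\z}^\top\preceq e^{O(\eps n/t)}M$. Two applications of \eqref{eq:M}, together with Lemma \ref{le:g}, complete the proof.
\end{IEEEproof}

We now choose
\begin{equation*}
\gamma=\frac{1}{8tB\,\Xi^t}.
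\end{equation*}
Then $D_S(\x)\leq1/(8tB\Xi)$ for all $S\subseteq T$ and all $\x$, so that \eqref{eq:lower} holds. Let $S'=S\cup\{\z\}$ with $\z\in T\setminus S$. From \eqref{eq:Q}, using $\sigma_{S'}\sigma_{S'}^\top\preceq W_{S'}$ and $g\preceq g_+$, we get
\begin{equation*}
Q_{S'}\leq y_{S'}\Big(2c_0^2+f_{S'}^\top\big(W_{S'}\circ(J+g_+)\big)f_{S'}+\Delta_{S'}\Big).
\end{equation*}
Here $y_{S'}=y_SD_S(\z)\sigma_S(\z)$ and $f_{S'}=g_{\z}\circ f_S$. On the words outside $T$, we have
\begin{equation*}
\sigma_S(\z)W_{S'}=\E_S\big[s(\z)\,ss^\top\big]\preceq W_S .
\end{equation*}
The diagonal of this inequality gives $\sigma_S(\z)\Delta_{S'}\leq\Xi\Delta_S$. With Lemma \ref{le:stable} and \eqref{eq:lower}, we obtain
\begin{align*}
Q_{S'}&\leq y_SD_S(\z)\big(2c_0^2+\Xi f_S^\top W_Sf_S+\Xi\Delta_S\big)\\
&\leq4\,\Xi\,D_S(\z)\,Q_S\;\leq\;\frac{Q_S}{2t}.
\end{align*}
Iterating, $0\leq Q_{S'}\leq(2t)^{-|S'\setminus S|}Q_S$ for all $S\subseteq S'\subseteq T$. Therefore
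\begin{equation*}
\sum_{S\subseteq S'\subseteq T}(-1)^{|S'\setminus S|}Q_{S'}\geq\Big(2-\Big(1+\frac1{2t}\Big)^{t}\Big)Q_S\geq0 .
\end{equation*}
This proves \eqref{eq:glv}. The solution \eqref{eq:y} is thus feasible, and its value is $\gamma\lambda^n\geq\vartheta^ne^{-O(\eps n)}$. We have obtained our main result.

\begin{theorem}
For every graph $G$ there is a constant $C$ such that, for all $n\geq2$ and $t\geq1$,
\begin{equation*}
\vartheta(G)^ne^{-Cn^{2/3}(t\log n)^{1/3}}\leq L_t(G^n)\leq\vartheta(G)^n .
\end{equation*}
In particular, $L_t(G^n)^{1/n}\to\vartheta(G)$ whenever $t=o(n/\log n)$.
\label{th:main}
\end{theorem}

\begin{remark}
Let $F$ be a graph parameter which is submultiplicative under the strong product and satisfies $F\geq L_t$ for some fixed $t$. Then $F(G)^n\geq L_t(G^n)$ for all $n$, and Theorem \ref{th:main} gives $F\geq\vartheta$. So, $\vartheta$ is the smallest submultiplicative parameter above $L_t$, and also the smallest one above $\vartheta'$.
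\end{remark}

\section{An Analysis of the Result}

\subsection{Three Examples}
Consider first the graph on $\{0,1\}^6$ in which distinct words are adjacent when their Hamming distance is at most $3$. It has $\vartheta'=4$ and $\vartheta=16/3$ \cite{schrijver79}. Tensor powers of an optimal solution only give $\vartheta'(G^n)\geq4^n$. By Theorem \ref{th:schrijver}, the true growth rate is $16/3$, so the whole advantage of the non-negativity constraints is lost in the limit.

For the heptagon $C_7$, one round of $N_+$ already implies the odd cycle inequality \cite{ls}, so that $L_2(C_7)=3$. Nevertheless,
\begin{equation*}
\lim_{n\to\infty}L_t(C_7^n)^{1/n}=\frac{7\cos(\pi/7)}{1+\cos(\pi/7)}=3.3176\ldots
\end{equation*}
for every fixed $t$. Computations such as those of \cite{polak} can sharpen the estimates for given block-lengths, but no asymptotic analysis of the same programs can improve the bound on $\Theta(C_7)$.

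Finally, the complement of the Schl\"afli graph has $\vartheta=9$ and $\Theta\leq7$ \cite{haemers}. On its powers, all levels $t=o(n/\log n)$ overestimate the independence number by a factor of at least $(9/7)^{n-o(n)}$. This also shows that the solution \eqref{eq:y} cannot in general be rounded to a code of the same rate.

\subsection{The Bhattacharyya Distance}
The bounds of \cite{dalai} show that the minimum Bhattacharyya distance of long codes is finite, and at most linear in $n$, at every rate above $\log\vartheta(G)$. One may hope to extend this range by replacing the Elias step with a linear programming or a multipoint bound. For a finite $d$, let $\Gamma_{n,d}$ be the graph which joins distinct words at distance at most $d$. Words at finite distance are confusable, so $\Gamma_{n,d}$ is a spanning subgraph of $G^n$ and
\begin{equation*}
L_t(\Gamma_{n,d})\geq L_t(G^n).
\end{equation*}
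By Theorem \ref{th:main}, for $t=o(n/\log n)$ these programs cannot even prove that the distance is finite at any rate below $\log\vartheta(G)$.

\subsection{Limits of the Construction}
Theorem \ref{th:main} does not cover the full Lasserre hierarchy \cite{lasserre}, or the four-point bound of \cite{gms} which derives from its second level. In those programs, rows and columns are indexed by sets of two or more varying words. Our proof uses in \eqref{eq:Q} that only one factor $g$ links a row to a column, all the others being absorbed in the test vector. With two varying words on each side there are four such factors, and Lemma \ref{le:main} no longer applies. We do not know whether some fixed level of that hierarchy gives, for some graph, a better bound on $\Theta$ than $\vartheta$.

\begin{thebibliography}{99}

\bibitem{lovasz}
L.~Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, pp.~1--7, 1979.

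\bibitem{haemers}
W.~Haemers, ``On some problems of Lov\'asz concerning the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, pp.~231--232, 1979.

\bibitem{li}
Y.~Li, ``Entanglement-assisted Shannon capacity can be smaller than the Lov\'asz theta function,'' arXiv:2612.15316, 2026.

\bibitem{bpz}
P.~Buys, S.~Polak, and J.~Zuiddam, ``Lean-verified lower bounds for the Shannon capacity of odd cycles,'' arXiv:2607.29681, 2026.

\bibitem{schrijver79}
A.~Schrijver, ``A comparison of the Delsarte and Lov\'asz bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, pp.~425--429, 1979.

\bibitem{mrr}
R.~J. McEliece, E.~R. Rodemich, and H.~C. Rumsey, ``The Lov\'asz bound and some generalizations,'' \emph{J. Combin. Inform. System Sci.}, vol.~3, pp.~134--152, 1978.

\bibitem{schrijver05}
A.~Schrijver, ``New code upper bounds from the Terwilliger algebra and semidefinite programming,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~2859--2866, 2005.

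\bibitem{laurent}
M.~Laurent, ``Strengthened semidefinite programming bounds for codes,'' \emph{Math. Program.}, vol.~109, pp.~239--261, 2007.

\bibitem{polak}
S.~Polak, ``Semidefinite programming bounds for Lee codes,'' \emph{Discrete Math.}, vol.~342, pp.~2579--2589, 2019.

\bibitem{ls}
L.~Lov\'asz and A.~Schrijver, ``Cones of matrices and set-functions and 0--1 optimization,'' \emph{SIAM J. Optim.}, vol.~1, pp.~166--190, 1991.

\bibitem{glv}
N.~Gvozdenovi\'c, M.~Laurent, and F.~Vallentin, ``Block-diagonal semidefinite programming hierarchies for 0/1 programming,'' \emph{Oper. Res. Lett.}, vol.~37, pp.~27--31, 2009.

\bibitem{cubitt}
T.~Cubitt, L.~Man\v{c}inska, D.~E. Roberson, S.~Severini, D.~Stahlke, and A.~Winter, ``Bounds on entanglement-assisted source-channel coding via the Lov\'asz $\vartheta$ number and its variants,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~7330--7344, 2014.

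\bibitem{acin}
A.~Ac\'in, R.~Duan, D.~E. Roberson, A.~B. Sainz, and A.~Winter, ``A new property of the Lov\'asz number and duality relations between graph parameters,'' \emph{Discrete Appl. Math.}, vol.~216, pp.~489--501, 2017.

\bibitem{beigi}
S.~Beigi, ``Entanglement-assisted zero-error capacity is upper-bounded by the Lov\'asz $\vartheta$ function,'' \emph{Phys. Rev. A}, vol.~82, 010303, 2010.

\bibitem{sason}
I.~Sason, ``An example showing that Schrijver's $\vartheta$-function need not upper bound the Shannon capacity of a graph,'' \emph{AIMS Mathematics}, vol.~10, 2025.

\bibitem{dalai}
M.~Dalai, ``An Elias bound on the Bhattacharyya distance of codes for channels with a zero-error capacity,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{fk}
U.~Feige and R.~Krauthgamer, ``The probable value of the Lov\'asz--Schrijver relaxations for maximum independent set,'' \emph{SIAM J. Comput.}, vol.~32, pp.~345--370, 2003.

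\bibitem{kirkwood}
J.~G. Kirkwood, ``Statistical mechanics of fluid mixtures,'' \emph{J. Chem. Phys.}, vol.~3, pp.~300--313, 1935.

\bibitem{lasserre}
J.~B. Lasserre, ``An explicit exact SDP relaxation for nonlinear 0--1 programs,'' in \emph{Proc. IPCO}, 2001, pp.~293--303.

\bibitem{gms}
D.~C. Gijswijt, H.~D. Mittelmann, and A.~Schrijver, ``Semidefinite code bounds based on quadruple distances,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, pp.~2697--2705, 2012.

\end{thebibliography}

\end{document}
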